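\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Divided differences and the Bochner theorem\\[1mm] for the Bannai--Ito polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tsujimoto, Vinet and Zhedanov proved that a potentially self-adjoint, degree-preserving Dunkl shift operator of first order has the Bannai--Ito polynomials as its eigenfunctions. We give a short, self-contained proof of this theorem. Multiplication by $x-\rho_1$ is split into two divided-difference operators which, applied alternately, generate the eigenpolynomials. Adding their actions gives the Bannai--Ito recurrence relation, with the coefficients already in factored form. The complementary Bannai--Ito polynomials come out of the same formulas.
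\end{abstract}

\section{Introduction}

The Bannai--Ito (BI) polynomials form the $q=-1$ branch of the classification of orthogonal polynomials with Leonard duality \cite{BI}. Tsujimoto, Vinet and Zhedanov \cite{TVZ} discovered that they are also singled out by a theorem of Bochner type: if an operator of first order in the shift and the reflection preserves degrees and is potentially self-adjoint, then its polynomial eigenfunctions satisfy the BI recurrence relation. The aim of this paper is to prove that theorem by an elementary induction.

Let us recall how the recurrence has been obtained so far. The proof in \cite{TVZ}, reproduced in the survey \cite{Survey}, first verifies the three relations of the Bannai--Ito algebra. It then constructs two ladder operators, computes their raising and lowering coefficients, assembles the recurrence from them, and finally matches the result with that of \cite{BI}. A second route in \cite{TVZ} takes a limit $q\to-1$ in the known equations for the Askey--Wilson polynomials. A third makes the operator two-diagonal in a Newtonian basis and specializes a general theorem on such operators \cite{VZ,VS1,VS2}. There the coefficients appear as sums of fractions which must still be combined and factored.

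The proof below needs no anticommutator algebra, auxiliary basis, limit or explicit formula for the polynomials. We exhibit operators $U_n$, depending only on the parity of $n$, such that the monic eigenpolynomials obey
$$
U_nP_n=P_{n+1}-A_nP_n,\qquad U_{n-1}P_n=-C_n(P_n-A_{n-1}P_{n-1}).
$$
Both relations come from one three-line lemma of linear algebra. Since $U_n+U_{n-1}=x-\rho_1$, their sum is the BI recurrence.

The ingredients have a history. Up to signs, additive constants and an affine change of variable, the four operators of Section 3 are Groenevelt's generators of the degenerate double affine Hecke algebra of type $(C_1^\vee,C_1)$, and their quadratic relations are his \cite{G1}. Genest, Vinet and Zhedanov \cite{GVZ} recognized his non-symmetric Wilson polynomials as the BI polynomials, by an argument that takes the theorem of \cite{TVZ} as input. Our lemma is a rank-one form of the intertwiner recursion of Knop, Sahi and Cherednik \cite{KS,Ch,Sahi}; see \cite{NS,G2} for the Askey--Wilson and Wilson cases, and \cite{CGR} for a recent version with divided differences. Jacobi matrices that are sums of two block-diagonal involutions were studied in connection with $-1$ polynomials in \cite{DVZ,DTVZ,TVZ2}. What we add is the observation that, in the normalization chosen here, the two constants of the intertwiner step are exactly the coefficients $A_n$ and $C_{n+1}$ of Bannai and Ito. The construction of the eigenpolynomials and their identification thus become a single step. No result of the papers just cited is assumed.

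The plan is as follows. Section 2 states the theorem and finds the admissible operators. Section 3 splits them in two ways, and Section 4 derives the recurrence. Section 5 records a consequence for the complementary BI polynomials. Section 6 checks the converse statement that all the operators found are potentially self-adjoint.

\section{Degree-preserving Dunkl shift operators and their spectrum}

Let $Rf(x)=f(-x)$ and $T^{\pm}f(x)=f(x\pm1)$, so that $T^+Rf(x)=f(-x-1)$. As in \cite{TVZ}, we consider operators $L$ subject to three conditions.

\begin{itemize}
\item[(i)] $L=F_0(x)+F_1(x)R+G_0(x)T^++G_1(x)T^+R$. The coefficients are arbitrary functions, identified when they agree off a discrete set.
\item[(ii)] For each $n\ge0$, $Lx^n$ is a polynomial $\lambda_nx^n+O(x^{n-1})$, and $\lambda_n\ne\lambda_0$ for $n\ge1$. In other words, $L-\lambda_0$ annihilates the constants and preserves every positive degree.
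\item[(iii)] $L$ is potentially self-adjoint: $(\varphi L)^*=\varphi L$ for some function $\varphi$ that is nonzero off a discrete set.
\end{itemize}
The star is the formal transpose. It reverses products, fixes $R$ and the multiplication operators, and exchanges $T^+$ with $T^-$. In \cite{TVZ} the $\lambda_n$ are also assumed pairwise distinct; this will follow.

Given complex numbers $\rho_1,\rho_2,r_1,r_2$, put $g=\rho_1+\rho_2-r_1-r_2$ and suppose that
\begin{equation}\label{nd}
g\ne-1,-2,-3,\dots
\end{equation}
The monic BI polynomials \cite{BI}, in the parametrization of \cite{TVZ}, are defined by $P_0=1$ and
\begin{equation}\label{rec}
xP_n=P_{n+1}+(\rho_1-A_n-C_n)P_n+A_{n-1}C_nP_{n-1},\qquad n\ge0.
\end{equation}
Here $C_0=0$, the last term is absent for $n=0$, and with $k=(n+1)/2$,
\begin{equation}\label{AC}
\begin{array}{c|c|c}
 & (2k+g)\,A_n & -(2k+g)\,C_{n+1}\\ \hline
n\text{ even} & (k+\rho_1-r_1)(k+\rho_1-r_2) & (k+\rho_2-r_2)(k+\rho_2-r_1)\\
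n\text{ odd} & (k+g)(k+\rho_1+\rho_2) & k\,(k-r_1-r_2)
\end{array}
\end{equation}

\begin{theorem}[Tsujimoto--Vinet--Zhedanov]
Up to an additive constant and a nonzero constant factor, the operators satisfying {\rm(i)--(iii)} are exactly
\begin{equation}\label{L}
L=\frac{(x-\rho_1)(x-\rho_2)}{2x}\,(I-R)+\frac{(x-r_1+\frac12)(x-r_2+\frac12)}{2x+1}\,(T^+R-I),
\end{equation}
with parameters obeying \eqref{nd}. The operator \eqref{L} has a unique monic eigenpolynomial of each degree $n$. It is the BI polynomial $P_n$, and its eigenvalue is
\begin{equation}\label{lam}
\lambda_n=\begin{cases} n/2,& n\text{ even},\\ -g-(n+1)/2,& n\text{ odd}.\end{cases}
\end{equation}
\end{theorem}

We begin with the form of $L$, making explicit the argument of \cite[Section 2]{TVZ}. For any function $h$,
\begin{equation}\label{adj}
\begin{gathered}
(hR)^*=h(-x)R,\qquad (hT^+R)^*=h(-x-1)T^+R,\\
(hT^+)^*=h(x-1)T^-.
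\end{gathered}
\end{equation}
Since $\varphi L$ has no term in $T^-$, condition (iii) forces $G_0=0$. Subtract $\lambda_0$ from $L$, so that $F_0+F_1+G_1=0$, and divide by a constant so that $\lambda_2=1$. Then
$$
L=p(x)D-q(x)E
$$
for some functions $p,q$, where
$$
Df=\frac{f(x)-f(-x)}{2x},\qquad Ef=\frac{f(x)-f(-x-1)}{2x+1}.
$$
Applying $L$ to $x^2+x$ and to $x^2$ gives $p=L(x^2+x)$ and $q=Lx^2$. By (ii), both are monic quadratics. With $y=x+\frac12$ we may therefore write
$$
p=(x-\rho_1)(x-\rho_2),\qquad q=(y-r_1)(y-r_2),
$$
which is \eqref{L}.

For any operator \eqref{L}, the expansions
$$
\begin{array}{lll}
Dx^n=0, & Ex^n=-\frac n2\,x^{n-2}+\cdots & (n\text{ even}),\\[1mm]
Dx^n=x^{n-1}, & Ex^n=x^{n-1}+\frac{n-1}2\,x^{n-2}+\cdots & (n\text{ odd})
\end{array}
$$
show that $Lx^n$ is a polynomial $\lambda_nx^n+O(x^{n-1})$ with $\lambda_n$ as in \eqref{lam}. Hence (ii) is equivalent to \eqref{nd}, and \eqref{nd} makes the $\lambda_n$ pairwise distinct. As $L$ is triangular, it has at most one monic eigenpolynomial of each degree.

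\section{Two splittings of the operator}

From now on all operators act on $\mathbb C[x]$, and a polynomial inside a product of operators stands for multiplication.

Write $f=f_0+xf_1$ with $f_0,f_1$ even. Then $Df=f_1$ and $D(xf)=f_0$, so
\begin{equation}\label{D1}
xD+Dx=I.
\end{equation}
Moreover, the image of $D$ consists of even polynomials, and $D$ sends $(x^2+\alpha x+c)f_1$ to $\alpha f_1$. Thus, for polynomials $u,v$,
\begin{equation}\label{D2}
(uDv)^2=\alpha\,uDv\qquad\text{whenever}\qquad uv=x^2+\alpha x+c.
\end{equation}
The operator $E$ is just $D$ in the variable $y$, so it has the same two properties with $y$ in place of $x$.

For integers $n$ define
$$
\begin{array}{lll}
U_n=(x-\rho_1)(x-\rho_2)D, & V_n=(y-r_1)(y-r_2)E & (n\text{ odd}),\\[1mm]
U_n=(x-\rho_1)\,D\,(x+\rho_2), & V_n=(y-r_1)\,E\,(y+r_2) & (n\text{ even}).
\end{array}
$$
By \eqref{D1},
\begin{equation}\label{sum}
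U_n+U_{n-1}=x-\rho_1,\qquad V_n+V_{n-1}=y-r_1 .
\end{equation}
By \eqref{D2}, $U_n^2=\alpha_nU_n$ and $V_n^2=\beta_nV_n$, where
$$
\alpha_n=-\rho_1+(-1)^n\rho_2,\qquad \beta_n=-r_1+(-1)^nr_2 .
$$
Finally,
\begin{equation}\label{split}
U_n-V_n=\begin{cases} L,& n\text{ odd},\\ r_1-\rho_1-\frac12-L,& n\text{ even}.\end{cases}
\end{equation}
The first line is the definition of $L$, and the second follows from it by \eqref{sum}.

Note also that $U_n$ sends a monic polynomial of degree $n$ to a monic polynomial of degree $n+1$. Indeed, in both cases $D$ is applied to a monic polynomial of odd degree, which it leaves monic while lowering the degree by one.

\section{Raising operators and the recurrence relation}

\begin{lemma}
Let $U,V$ be linear operators with $U^2=\alpha U$ and $V^2=\beta V$, and let $(U-V)f=\mu f$. Suppose that $\nu=\alpha-\beta-\mu$ differs from $\mu$, and put
$$
A=\frac{\mu(\mu+\beta)}{\nu-\mu},\qquad C=-\frac{\nu(\nu+\beta)}{\nu-\mu},\qquad h=Uf+Af.
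$$
Then $(U-V)h=\nu h$ and $Uh=-C\,Uf$.
\end{lemma}

\begin{proof}
From $Uf=Vf+\mu f$ we get $VUf=(\mu+\beta)Vf=(\mu+\beta)(Uf-\mu f)$. Hence
$$
(U-V)Uf=\nu\,Uf+\mu(\mu+\beta)f=\nu\,Uf+(\nu-\mu)Af .
$$
Adding $(U-V)Af=\mu Af$ gives the first claim. The second holds because $Uh=(\alpha+A)Uf$ and $A+C=-(\mu+\nu+\beta)=-\alpha$.
\end{proof}

We now construct monic polynomials $P_n$ of degree $n$ with $LP_n=\lambda_nP_n$, starting from $P_0=1$, and then show that they satisfy \eqref{rec}.

Suppose that $P_n$ has been found. By \eqref{split} it is an eigenvector of $U_n-V_n$, so we may take $U=U_n$, $V=V_n$ and $f=P_n$. With $k=(n+1)/2$, the numbers in the Lemma are read off from \eqref{lam} and \eqref{split}:
$$
\begin{array}{c|c|c|c|c}
 & -\mu & -(\mu+\beta) & \nu & \nu+\beta\\ \hline
n\text{ even} & k+\rho_1-r_1 & k+\rho_1-r_2 & k+\rho_2-r_2 & k+\rho_2-r_1\\
n\text{ odd} & k+g & k+\rho_1+\rho_2 & k & k-r_1-r_2
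\end{array}
$$
In both rows $\nu-\mu=2k+g$, which is nonzero by \eqref{nd}. The eight entries are the eight factors in \eqref{AC}, so $A=A_n$ and $C=C_{n+1}$. Set
\begin{equation}\label{raise}
P_{n+1}=U_nP_n+A_nP_n .
\end{equation}
This polynomial is monic of degree $n+1$. By the Lemma and \eqref{split} it is an eigenfunction of $L$, and its degree forces the eigenvalue to be $\lambda_{n+1}$. The induction is complete.

The second claim of the Lemma, at the step from $n-1$ to $n$, reads
\begin{equation}\label{lower}
U_{n-1}P_n=-C_n\,U_{n-1}P_{n-1}=-C_n(P_n-A_{n-1}P_{n-1}).
\end{equation}
For $n=0$ we have instead $U_{-1}P_0=0$, in agreement with $C_0=0$. Combining \eqref{sum}, \eqref{raise} and \eqref{lower}, we obtain
$$
(x-\rho_1)P_n=U_nP_n+U_{n-1}P_n=P_{n+1}-(A_n+C_n)P_n+A_{n-1}C_nP_{n-1}.
$$
This is \eqref{rec}. The eigenpolynomials of $L$ are therefore the BI polynomials.

\medskip
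{\it Remark.} The only divisors that occurred are the numbers $n+1+g$. No further genericity is needed, and the truncated families, for which some $A_{n-1}C_n$ vanishes, are included.

\section{The complementary Bannai--Ito polynomials}

This section is not needed for the Theorem. It shows that the companion family of \cite[Section 5]{TVZ} is already present in the proof. Put $W_n=(x-\rho_1)^{-1}U_nP_n$, that is,
$$
W_{2m}=D\big((x+\rho_2)P_{2m}\big),\qquad W_{2m+1}=(x-\rho_2)\,DP_{2m+1}.
$$
It is then evident that $W_{2m}$ and $W_{2m+1}/(x-\rho_2)$ are even polynomials. Formulas \eqref{sum}, \eqref{raise} and \eqref{lower} become the Christoffel and Geronimus transformations
$$
(x-\rho_1)W_n=P_{n+1}-A_nP_n,\qquad P_n=W_n-C_nW_{n-1}.
$$
Substituting the second into the first and using $A_n+C_{n+1}=-\alpha_n$, we find
$$
xW_n=W_{n+1}+(-1)^n\rho_2W_n+A_nC_nW_{n-1},
$$
the recurrence relation of the complementary BI polynomials.

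\section{A symmetry factor}

To finish the proof of the Theorem, we check that every operator \eqref{L} satisfies (iii). By \eqref{adj}, it suffices to find $\varphi$ such that $\varphi p/x$ is even in $x$ and $\varphi q/y$ is even in $y$. The following is a variant of the factor in \cite[Section 6]{TVZ}. Let $\gamma=1/\Gamma$, write $\gamma(a\pm z)=\gamma(a+z)\gamma(a-z)$, and take
$$
\varphi=\sin(2\pi x)\prod_{i=1}^2\gamma(\tfrac12-\rho_i\pm y)\,\gamma(\tfrac12+r_i\pm x).
$$
This is a nonzero entire function, and it is real on the real line for real parameters. The identity $z\gamma(z+1)=\gamma(z)$ gives
\begin{align*}
\frac{\varphi p}{x}&=\frac{\sin 2\pi x}{x}\prod_{i=1}^2\gamma(-\rho_i\pm x)\,\gamma(\tfrac12+r_i\pm x),\\
\frac{\varphi q}{y}&=-\frac{\sin 2\pi y}{y}\prod_{i=1}^2\gamma(\tfrac12-\rho_i\pm y)\,\gamma(r_i\pm y).
\end{align*}
These are even in $x$ and in $y$ respectively, and the Theorem is proved.

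\section{Conclusion}

The identification of the eigenpolynomials rests on two identities for a divided difference, \eqref{D1} and \eqref{D2}, and on the Lemma. The argument also explains the shape of the BI recurrence. Its coefficients depend on the parity of $n$ because the two splittings \eqref{split} are used in turn, and they factor because they have the form $\mu(\mu+\beta)/(\nu-\mu)$ and $-\nu(\nu+\beta)/(\nu-\mu)$. The hypergeometric expressions, weight functions and limiting cases obtained in \cite{TVZ} are further results, which we have neither used nor reproved.

\end{document}
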